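\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cof}{\mathrm{cof}}
\newcommand{\coi}{\mathrm{coi}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\inn}{\mathrm{Inn}}

\begin{document}
\title{Self-Similar Chains and\\ Outer Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Droste and Shelah proved that every group is isomorphic to $\out(A(S))$, where
$A(S)$ is the automorphism group of a suitable doubly homogeneous chain $S$.
We give a short proof of their theorem in its full form. The chain is defined
explicitly inside the completion of a lexicographic power, and its homogeneity
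follows from self-similarity by a Cantor--Bernstein argument.
\end{abstract}

\section{Introduction}

For a chain (linearly ordered set) $S$, let $A(S)$ be the group of its
order-automorphisms. Under the pointwise order this is a lattice-ordered group,
or $\ell$-group. An infinite chain $S$ is \emph{doubly homogeneous} if every
pair $x<y$ in $S$ can be moved to every other such pair by an element of
$A(S)$. By a theorem of Holland~\cite{H1}, the groups $A(S)$ of these chains
contain copies of all $\ell$-groups; Glass~\cite{G} gives an account of their
theory. Our subject is the group $\out(A(S))=\aut(A(S))/\inn(A(S))$.

For $S=\mathbb{Q}$ and $S=\mathbb{R}$ this group has order $2$, and
Holland~\cite{H2} found an example in which it is the four-group.
Matumoto~\cite{Ma} proved that every group is the outer automorphism group of
some group. Droste and Shelah~\cite{DS2} then showed that the groups $A(S)$
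already suffice for this:

\begin{theorem}[Droste and Shelah]\label{main}
Suppose that $G$ is a group, $H$ is an $\ell$-group, and $\lambda$ is a regular
uncountable cardinal such that $|G|\le\lambda$ and $|H|<\lambda$. Then for some
doubly homogeneous chain $S$ with $|S|=\lambda$ we have $\out(A(S))\cong G$,
and $H$ embeds into $A(S)$ as an $\ell$-group.
\end{theorem}

The proof in \cite{DS2}, the only one known to us, has two parts. First, the
points of a chain are coloured by elements of $G$, and the multiplication of $G$
is coded by stationary sets along alternately increasing and decreasing
$\lambda$-sequences. We keep this idea: Proposition~\ref{rigid}(b) and the final
computation of $\out(A(S))$ are versions of \cite[Lemma~2.3 and
Theorem~2.4]{DS2}, and Proposition~\ref{rigid}(a) uses an asymmetry of the kind
employed there for $\lambda=\aleph_1$. The second and much longer part makes the
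coloured chain homogeneous. Following \cite{DS1}, it builds a tower of $\lambda$
chains in which partial isomorphisms are created and repeatedly extended, while
a system of forbidden cuts protects the coding and controls the completion. The
construction is modified for $\lambda=\aleph_1$, and again to accommodate $H$.

Here we dispense with the tower. We define the colouring directly on the
completion of a lexicographic power $L^\omega$ (Section~\ref{sec2}). Every
interval then contains two adjacent copies of the whole coloured chain, and this
alone forces all intervals of countable coterminality to be isomorphic
(Section~\ref{sec3}). Double homogeneity and the required outer automorphisms
follow at once (Section~\ref{sec4}). All cardinals $\lambda$ are treated alike,
and $H$ simply acts on the first coordinate of $L^\omega$. We quote three
classical results, each of which is also quoted in \cite{DS2}:
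Propositions~\ref{recon} and~\ref{holland} below, and the splitting of $\lambda$
into stationary sets.

The use of lexicographic powers to obtain homogeneous chains goes back to
Hausdorff~\cite{Ha}. Lemma~\ref{absorb} is a form of Lindenbaum's
Cantor--Bernstein theorem for chains~\cite{LT}, which Ervin~\cite{E} has applied
to obtain homogeneous suborders of $\mathbb{Z}^\omega$. Countable self-similar
chains were classified by Ervin and Gu~\cite{EG}.

\section{Colours and automorphisms}\label{sec2}

In this section we define $S$ and show that $\overline S$ has no unwanted
symmetries.

Maps are written on the left. If $X$ is a dense chain without endpoints,
$\overline X$ denotes its Dedekind completion, also without endpoints.
Isomorphisms extend uniquely to completions, and in this way $A(X)$ is an
$\ell$-subgroup of $A(\overline X)$. For $x\in\overline X$, we write $\cof(x)$
for the cofinality of $\{y:y<x\}$ and $\coi(x)$ for the coinitiality of
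$\{y:y>x\}$. Open intervals are understood to be non-empty. A chain has
\emph{countable coterminality} if it contains a copy of $\mathbb{Z}$ which is
unbounded in both directions.

\begin{proposition}[{\cite{Mc}; see also \cite[Theorem 1]{MR}}]\label{recon}
If $S$ is a doubly homogeneous chain and $\varphi$ is a group automorphism of
$A(S)$, then there is a unique order-preserving or order-reversing bijection $f$
of $\overline S$ with $\varphi(k)=fkf^{-1}$ for all $k\in A(S)$.
\end{proposition}

\begin{proposition}[Holland \cite{H1}]\label{holland}
Every $\ell$-group $H$ is isomorphic to an $\ell$-subgroup of $A(C)$ for some
chain $C$ with $|C|\le\max\{|H|,\aleph_0\}$.
\end{proposition}

\paragraph{General assumption.}
From now on $G$, $H$ and $\lambda$ are as in Theorem~\ref{main}, and $e$ is the
identity of $G$. Fix a chain $C$ with $|C|<\lambda$ such that $H$ is an
$\ell$-subgroup of $A(C)$. By adding a copy of the negative integers on the
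left, fixed pointwise by $H$, we arrange that $C$ is non-empty and has no least
element. Since $\lambda$ is a union of $\lambda$ disjoint stationary
sets~\cite{So}, we can partition it into stationary sets $E$ and $E_g$
($g\in G$), with $0\in E$.

\medskip
A strictly increasing (decreasing) sequence is \emph{continuous} if each term
with limit index is the supremum (infimum) of the earlier terms. We recall a
standard fact, which we also use in its dual form:
\begin{itemize}
\item[$(*)$] Two continuous increasing sequences $(x_\alpha)_{\alpha<\lambda}$
and $(y_\alpha)_{\alpha<\lambda}$ with the same supremum agree on a closed
unbounded subset of $\lambda$.
\end{itemize}
Indeed, the set where they agree is closed by continuity. Starting from any
$\alpha_0$, choose $\alpha_0<\alpha_1<\cdots$ with
$x_{\alpha_n}<y_{\alpha_{n+1}}$ and $y_{\alpha_n}<x_{\alpha_{n+1}}$; then the
sequences agree at $\sup_n\alpha_n$.

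\begin{definition}\label{alphabet}
Let $L$ be the ordered sum
\[
L=\{a_\alpha:\alpha<\lambda\}+\sum_{\alpha<\lambda}L_\alpha ,
\]
where the $a_\alpha$ are strictly \emph{decreasing} in $\alpha$, and $L_\alpha$
is a copy of $C$ if $\alpha\in E$ and a singleton $\{b_\alpha\}$ otherwise. The
elements of $L$ are \emph{letters}, and a \emph{word} is a non-empty finite
sequence of letters. Put $\gamma(b_\alpha)=g$ for $\alpha\in E_g$, and
$\gamma(z)=e$ for every other letter $z$. The \emph{weight} of a word
$w=z_1\dots z_n$ is $\gamma(w)=\gamma(z_1)\cdots\gamma(z_n)\in G$.
\end{definition}

Order the set $L^\omega$ of infinite sequences of letters lexicographically.
Since $L$ has no endpoints, $L^\omega$ is dense and has no endpoints. Let
$K=\overline{L^\omega}$. The \emph{cone} of a word $w$ is the convex set of all
sequences beginning with $w$; let $l(w)$ and $r(w)$ be its infimum and supremum
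in $K$. For every letter $z$ we have $l(w)<l(wz)<r(wz)<r(w)$, and two cones are
disjoint unless one of the words extends the other. Hence $r(w)$ determines $w$.
Every open interval of $K$ contains some $[l(w),r(w)]$, and by appending a
suitable $b_\alpha$ we can give $w$ any prescribed weight.

For a word $w$ and $\alpha<\lambda$, put
\[
u_\alpha(w)=\inf\{l(wz):z\in L_\alpha\},\qquad d_\alpha(w)=r(wa_\alpha).
\]
The cone of $w$ is the ordered sum of the cones of the words $wz$ ($z\in L$).
So $(u_\alpha(w))_{\alpha<\lambda}$ increases continuously to $r(w)$, and
$(d_\alpha(w))_{\alpha<\lambda}$ decreases continuously to $l(w)$. If
$\alpha\notin E$, then $u_\alpha(w)=l(wb_\alpha)$. On the other hand, as $C$ has
no least element,
\begin{equation}\label{small}
\coi(u_\alpha(w))\le|C|<\lambda\quad\text{for }\alpha\in E.
\end{equation}

\begin{lemma}\label{points}
The points of $K$ of cofinality $\lambda$ are exactly the points $r(w)$, and
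those of coinitiality $\lambda$ are exactly the points $l(w)$.
\end{lemma}

\begin{proof}
The sequences above show that $\cof(r(w))=\coi(l(w))=\lambda$. For the converse,
note that every bounded subset of $\sum_{\alpha<\lambda}L_\alpha$ has size less
than $\lambda$. Hence each strictly increasing $\lambda$-sequence of letters is
cofinal in $L$, and each strictly decreasing one is coinitial in $L$.

Let $\cof(x)=\lambda$, and choose a strictly increasing sequence
$(s_i)_{i<\lambda}$ in $L^\omega$ with supremum $x$. As $\lambda$ is regular and
uncountable, some coordinate of $s_i$ is not eventually constant. Consider the
first such coordinate. For all large $i$, the sequence $s_i$ begins with $wz_i$,
where $w$ is a fixed finite sequence and the letters $z_i$ are non-decreasing
and not eventually constant. By regularity the $z_i$ take $\lambda$ values, so
they are cofinal in $L$. Since $(s_i)$ is bounded, $w$ is non-empty, and
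$x=r(w)$. The argument for coinitialities is dual.
\end{proof}

Let $P=\{x\in K:\cof(x)=\lambda,\ \coi(x)=\aleph_0\}$. Each $x\in P$ equals
$r(w)$ for a unique word $w$, and we call $\gamma(w)$ the \emph{colour} of $x$.
Points outside $P$ have no colour. Let $P_g$ be the set of points of colour $g$.
By continuity of the sequence $(d_\beta(w))$,
\begin{equation}\label{colour}
d_\beta(w)\in P_{\gamma(w)}\quad
\text{whenever $\beta<\lambda$ has cofinality $\omega$.}
\end{equation}
As there are only $\lambda$ words, each $P_g$ meets each open interval of $K$ in
exactly $\lambda$ points.

\begin{definition}\label{chain}
Let $M=\{a_n:n<\omega\}\cup\bigcup_{n<\omega}L_n$, a convex subset of $L$. Let
$J$ be the convex hull in $K$ of the sequences whose first letter lies in $M$,
and put
\[
S=P_e\cap J.
\]
\end{definition}

Thus $J$ is a bounded open interval of $K$ of countable coterminality,
$|S|=\lambda$ and $\overline S=J$. An interval $[l(w),r(w)]$ is contained in $J$
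if $w$ begins with a letter of $M$, and is disjoint from $J$ otherwise.

By the definition of $P$, every $f\in A(J)$ permutes $P\cap J$. We say that $f$
has \emph{degree} $h\in G$ if $f(P_g\cap J)\subseteq P_{hg}$ for all $g\in G$.

\begin{proposition}\label{rigid}
{\rm(a)} There is no order-reversing bijection of $J$.

{\rm(b)} If $f\in A(J)$ and $f(S)\subseteq P_h$, then $f$ has degree $h$.
\end{proposition}

\begin{proof}
(a) Suppose $f$ is such a bijection, and choose $w$ with $r(w)\in J$. By
Lemma~\ref{points}, $f(r(w))=l(v)$ for some word $v$. By $(*)$ there is
$\alpha\in E$ with $f(u_\alpha(w))=d_\alpha(v)=r(va_\alpha)$. This point has
cofinality $\lambda$, so $\coi(u_\alpha(w))=\lambda$, contradicting
\eqref{small}.

(b) Let $r(w)\in P\cap J$ and write $f(r(w))=r(v)$. By $(*)$ there is
$\alpha\in E_{\gamma(w)^{-1}}$ with $f(u_\alpha(w))=u_\alpha(v)$, that is,
$f(l(wb_\alpha))=l(vb_\alpha)$. By $(*)$ again, there is $\beta$ of cofinality
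$\omega$ with
\[
f(d_\beta(wb_\alpha))=d_\beta(vb_\alpha).
\]
By \eqref{colour}, the point $d_\beta(wb_\alpha)$ lies in $S$, and its image has
colour $\gamma(v)\gamma(w)^{-1}$. Hence $\gamma(v)=h\gamma(w)$.
\end{proof}

\section{Isomorphisms between coloured intervals}\label{sec3}

We now produce isomorphisms from self-similarity. In this section, $\cong$
denotes colour-preserving isomorphism of coloured chains, and a \emph{copy} is
an image under such an isomorphism.

\begin{lemma}[cf.\ \cite{LT}]\label{absorb}
Let $Y$ be a convex subset of a coloured chain $X$. If some initial segment and
some final segment of $Y$ are copies of $X$, then $Y\cong X$.
\end{lemma}

\begin{proof}
Suppose first that $X=U+X'+V$ and that $\sigma:X\to X'$ is a colour-preserving
isomorphism. The sets $U,\sigma(U),\sigma^2(U),\dots$ are consecutive, so their
union $W$ is an initial segment of $X$, and $\sigma(W)=W\setminus U$. The map
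which is $\sigma$ on $W$ and the identity elsewhere shows that
$X\cong X'+V\cong X+V$. Symmetrically, $X\cong U+X$.

Now write $X=U+Y+V$. Taking for $X'$ the initial copy of $X$ in $Y$, we get
$U+X\cong X$, and hence $U+Y\cong Y$. Taking the final copy, we get
$X+V\cong X$, and hence $Y+V\cong Y$. Thus $X=U+Y+V\cong Y+V\cong Y$.
\end{proof}

For a word $w$, the map $s\mapsto ws$ on $L^\omega$ extends to an
order-isomorphism $\sigma_w$ from $K$ onto the open interval $(l(w),r(w))$. It
preserves cofinalities and coinitialities and sends $r(v)$ to $r(wv)$. Therefore
\begin{equation}\label{shift}
\sigma_w(P_g)=P_{\gamma(w)g}\cap(l(w),r(w))\quad\text{for all }g\in G.
\end{equation}

\begin{proposition}\label{intervals}
If $I$ and $I'$ are open intervals of $K$ of countable coterminality, then
$I\cong I'$.
\end{proposition}

\begin{proof}
Choose words $w_n$ ($n\in\mathbb{Z}$) of weight $e$ such that the intervals
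$[l(w_n),r(w_n)]$ lie in $I$, satisfy $r(w_n)<l(w_{n+1})$, and are unbounded in
$I$ in both directions. Since $a_1<a_0$ are adjacent letters, we may put
\[
t_n=r(w_na_1)=l(w_na_0).
\]
As $\coi(t_n)=\lambda$, we have $t_n\notin P$. So $P\cap I$ is the ordered sum
of the sets $Y_n=P\cap(t_n,t_{n+1})$. Now $Y_n$ begins with
$\sigma_{w_na_0}(P)$ and ends with $\sigma_{w_{n+1}a_1}(P)$, and by
\eqref{shift} these are copies of $P$. Lemma~\ref{absorb} gives $Y_n\cong P$.
Thus $P\cap I\cong\sum_{n\in\mathbb{Z}}P$. The same holds for $I'$, and the
resulting isomorphism $P\cap I\cong P\cap I'$ extends to the completions $I$ and
$I'$.
\end{proof}

The points of $S$ have cofinality $\lambda$, so we need one more kind of
interval.

\begin{lemma}\label{long}
Let $c<x$ and $c'<x'$ in $K$, where $\coi(c)=\coi(c')=\aleph_0$ and
$x,x'\in P_e$. Then $(c,x)\cong(c',x')$.
\end{lemma}

\begin{proof}
Write $x=r(w)$ and $x'=r(w')$, so that $\gamma(w)=\gamma(w')=e$. Choose
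$\alpha<\lambda$ of cofinality $\omega$ so large that $t=u_\alpha(w)>c$ and
$t'=u_\alpha(w')>c'$. By \eqref{shift}, the map $\sigma_{w'}\sigma_w^{-1}$
yields $[t,x)\cong[t',x')$. Since $\cof(t)=\cof(t')=\aleph_0$,
Proposition~\ref{intervals} yields $(c,t)\cong(c',t')$.
\end{proof}

\section{The doubly homogeneous chain}\label{sec4}

It remains to put these facts together for the chain $S$ of
Definition~\ref{chain}. Recall that $|S|=\lambda$ and $\overline S=J$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $J=(p,q)$, so that $\coi(p)=\cof(q)=\aleph_0$. Let $x<y$ and $x'<y'$ in
$S$. Lemma~\ref{long} gives $(p,x)\cong(p,x')$ and $(x,y)\cong(x',y')$, and
Proposition~\ref{intervals} gives $(y,q)\cong(y',q)$, all with colours
preserved. These maps combine to an automorphism of $S$ taking $x$ to $x'$ and
$y$ to $y'$. So $S$ is doubly homogeneous.

Let $N$ be the group of all $f\in A(J)$ which have a degree. The degree is a
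homomorphism $N\to G$, and by Proposition~\ref{rigid}(b) its kernel is $A(S)$.
To see that it is onto, let $h\in G$ and choose a word $w$ of weight $h$. By
Proposition~\ref{intervals} there is a colour-preserving isomorphism
$\tau:\sigma_w(J)\to J$, and by \eqref{shift} the restriction of $\tau\sigma_w$
to $J$ has degree $h$. Thus $A(S)$ is normal in $N$ and $N/A(S)\cong G$.

Conjugation gives a homomorphism $N\to\aut(A(S))$, which is injective by the
uniqueness in Proposition~\ref{recon}. It is also surjective. Indeed, by
Propositions~\ref{recon} and~\ref{rigid}(a), any automorphism of $A(S)$ is
conjugation by some $f\in A(J)$. Since $S$ is an orbit of $A(S)$ and $f$
normalizes $A(S)$, the set $f(S)\subseteq P$ is again an orbit of $A(S)$. As
$A(S)$ preserves colours, $f(S)\subseteq P_h$ for some $h\in G$, and so $f\in N$
by Proposition~\ref{rigid}(b). This isomorphism $N\to\aut(A(S))$ carries $A(S)$
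onto $\inn(A(S))$, whence
\[
\out(A(S))\cong N/A(S)\cong G.
\]

Finally, identify $C$ with $L_0\subseteq M$. Let $k\in A(C)$ act on $L^\omega$
by sending $zs$ to $k(z)s$ if the first letter $z$ lies in $C$, and fixing all
other sequences. This action is faithful and respects pointwise maxima and
minima, so it is an $\ell$-embedding of $A(C)$ into
$A(L^\omega)\subseteq A(K)$. The resulting maps fix all points outside $J$. They
preserve colours, because every letter in $C$ has weight $e$. By restriction we
obtain an $\ell$-embedding of $A(C)$, and hence of $H$, into $A(S)$.
\end{proof}

We remark that $S$ has countable coterminality and that $\overline S$ is not
anti-isomorphic to itself. So our chain also has the two additional properties
secured in \cite[Theorem~4.3]{DS2}, the first of which is needed for the
application to simple groups by Droste, Giraudet and G\"obel~\cite{DGG}.

\begin{thebibliography}{99}

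\bibitem{DGG} M.~Droste, M.~Giraudet and R.~G\"obel, All groups are outer
automorphism groups of simple groups, \emph{J. London Math. Soc.} (2)
\textbf{64} (2001), 565--575.

\bibitem{DS1} M.~Droste and S.~Shelah, A construction of all normal subgroup
lattices of $2$-transitive automorphism groups of linearly ordered sets,
\emph{Israel J. Math.} \textbf{51} (1985), 223--261.

\bibitem{DS2} M.~Droste and S.~Shelah, Outer automorphism groups of ordered
permutation groups, \emph{Forum Math.} \textbf{14} (2002), 605--621. Statement
numbers refer to arXiv:math/0010304.

\bibitem{E} G.~Ervin, Decomposing the real line into everywhere isomorphic
suborders, arXiv:2303.11532.

\bibitem{EG} G.~Ervin and E.~Gu, Left absorption in products of countable
orders, arXiv:2309.13535.

\bibitem{G} A.~M.~W.~Glass, \emph{Ordered Permutation Groups}, London Math. Soc.
Lecture Note Series \textbf{55}, Cambridge University Press, 1981.

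\bibitem{Ha} F.~Hausdorff, Grundz\"uge einer Theorie der geordneten Mengen,
\emph{Math. Ann.} \textbf{65} (1908), 435--505.

\bibitem{H1} W.~C.~Holland, The lattice-ordered group of automorphisms of an
ordered set, \emph{Michigan Math. J.} \textbf{10} (1963), 399--408.

\bibitem{H2} W.~C.~Holland, Outer automorphisms of ordered permutation groups,
\emph{Proc. Edinburgh Math. Soc.} (2) \textbf{19} (1975), 331--344.

\bibitem{LT} A.~Lindenbaum and A.~Tarski, Communication sur les recherches de la
th\'eorie des ensembles, \emph{C. R. Soc. Sci. Lett. Varsovie, Cl.~III}
\textbf{19} (1926), 299--330.

\bibitem{Ma} T.~Matumoto, Any group is represented by an outerautomorphism
group, \emph{Hiroshima Math. J.} \textbf{19} (1989), 209--219.

\bibitem{Mc} S.~H.~McCleary, Groups of homeomorphisms with manageable
automorphism groups, \emph{Comm. Algebra} \textbf{6} (1978), 497--528.

\bibitem{MR} S.~H.~McCleary and M.~Rubin, Locally moving groups and the
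reconstruction problem for chains and circles, arXiv:math/0510122.

\bibitem{So} R.~M.~Solovay, Real-valued measurable cardinals, in:
\emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. \textbf{13}, Part~I,
Amer. Math. Soc., 1971, 397--428.

\end{thebibliography}

\end{document}
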